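\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Spr}{\mathrm{Spr}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fix}{\mathrm{Fix}}
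\newcommand{\mult}{\mathrm{mult}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tf}{tf}

\title{Partial Resolutions and Motivic Relative Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trinh--Williams showed that the Harish-Chandra transforms of partial Springer resolutions over a finite field are relative norms in the Hecke algebra.
For the larger resolutions, their proof is a point count that rests on a theorem of Kawanaka.
We show that their identity comes from an explicit correspondence, which induces an isomorphism of direct images in every characteristic, with integral coefficients, and in stable motivic homotopy theory with the characteristic inverted.
The main step computes the direct image of the unipotent variety in $G/U_P$ for every parabolic subgroup $P$.
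We deduce filtrations that categorify the relative norms, and a comparison of the cohomologies of braid varieties.
In the other direction, we show that the two sides need not be fiber homotopy equivalent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $G$ be a split connected reductive group over a field $k$, with Borel subgroup $B = TU$, flag variety $\cB = G/B$, and Coxeter system $(W, S)$.
For $J \subseteq S$, let $P_J = L_JU_J$ be the standard parabolic subgroup of type $J$, and let $V_J$ be its variety of unipotent elements.
We set $V = V_S$.
There are two \emph{partial Springer resolutions} of type $J$,
\[
\Spr_J^+ = \{(u, yP_J) \mid u \in yV_Jy^{-1}\}
\quad\text{and}\quad
\Spr_J^- = \{(u, yP_J) \mid u \in yU_Jy^{-1}\}.
\]
The varieties $E_J^\pm = \cB \times \Spr_J^\pm$ form families over $\cB^2$ through the map
\[
\mult(hB, u, yP_J) = (hB, uhB).
\]
When $J = \emptyset$, the sign makes no difference, and we drop it.

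Let $w_{J\circ}$ be the longest element of $W_J$ and $\ell_J$ its length, and put $w_\circ = w_{S\circ}$.
Let $W^{J,-}$ and $W^{J,+} = w_{J\circ}W^{J,-}$ be the sets of shortest and longest elements in the cosets $W_Jw$.
For $k = \FF_q$ of good characteristic, the main theorem of Trinh--Williams \cite[Thm.~1.1]{TW} counts the points in the fibers of $\mult$.
In the Hecke algebra of invariant functions on $\cB^2(\FF_q)$, it reads
\begin{equation}\label{eq:tw}
\begin{aligned}
\mult_!\mathsf{1}_{E_J^-} &= q^{\ell_S - \ell_J} \sum_{v \in W^{J,-}} q^{-\ell(v)}T_{v^{-1}}T_v,\\
\mult_!\mathsf{1}_{E_J^+} &= q^{\ell_S} \sum_{x \in W^{J,+}} q^{-\ell(x)}T_{x^{-1}}T_x.
\end{aligned}
\end{equation}
The right sides are $q^{\ell_S - \ell_J}$ times the Hoefsmit--Scott relative norms $N_J^S(1)$ and $N_J^S(T_{w_{J\circ}}^2)$.

In \cite{TW}, the first identity is explained by a fiber bundle.
The second is deduced from a numerical theorem of Kawanaka \cite[Thm.~4.1]{Ka}, and the authors expect it to admit a refinement only in cohomology.
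We prove precise forms of both halves of this expectation.
Theorem~\ref{thm:main} gives the refinement, over any field.
Theorem~\ref{thm:sharp} shows that it cannot be promoted to a homotopy equivalence of families.

\subsection{A Correspondence}\label{subsec:main}

From now on, $k$ is arbitrary, of exponential characteristic $p$.
For a variety $X$, let $\D(X)$ be any one of the following:
\begin{enumerate}
\item[(a)] The stable motivic homotopy category $\mathrm{SH}(X)[1/p]$.
\item[(b)] For $k$ algebraically closed, the constructible \'etale derived category with coefficients in $\Lambda \in \{\ZZ/l^n, \ZZ_l, \QQ_l\}$, where $l \neq p$ is prime.
\item[(c)] For $k = \CC$, the constructible derived category of $X(\CC)$ with coefficients in $\Lambda \in \{\ZZ, \QQ\}$.
\end{enumerate}
For $f : X \to Y$, we write $\R(X/Y) = f_*\one \in \D(Y)$, where $\one$ is the unit object.
We say that a map $X' \to X$ over $Y$ is a \emph{$Y$-equivalence} if the pullback $\R(X/Y) \to \R(X'/Y)$ is invertible.

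We write $hB \xrightarrow{w} gB$ when $h^{-1}g \in BwB$, and $O(w_1, \ldots, w_m)$ for the variety of chains $g_0B \xrightarrow{w_1} \cdots \xrightarrow{w_m} g_mB$.
It is a family over $\cB^2$ through its two ends, whose fibers are counted by $T_{w_1} \cdots T_{w_m}$.
The terms in \eqref{eq:tw} come from the strata
\[
E_{J,w}^\pm = \{(hB, u, yP_J) \in E_J^\pm \mid y^{-1}h \in P_JwB\},
\]
which depend only on $W_Jw$.
For $v \in W^{J,-}$ and $x = w_{J\circ}v$, there is a $G$-equivariant diagram over $\cB^2$:
\begin{equation}\label{eq:roof}
O(x^{-1}, x) \xleftarrow{\ a\ } E_{\emptyset, x} \xrightarrow{\ b\ } E_{J,v}^+,
\qquad
\begin{aligned}
a(hB, u, zB) &= (hB, zB, uhB),\\
b(hB, u, zB) &= (hB, u, zP_J).
\end{aligned}
\end{equation}
We will see in \S\ref{subsec:larger-base} that it is even a diagram over the larger base $O(v^{-1}) \times O(v)$.
Our main result is:

\begin{thm}\label{thm:main}
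For any field $k$, any $J \subseteq S$, and any $v \in W^{J,-}$, both maps in \eqref{eq:roof} are equivalences over $O(v^{-1}) \times O(v)$.
In particular,
\[
\R(E_{J,v}^+/\cB^2) \simeq \R(O(x^{-1}, x)/\cB^2)
\]
in each of the settings \textup{(a)--(c)}.
\end{thm}

The map $a$ is a bundle of affine spaces, as in \cite{TW}.
The content of the theorem lies in the map $b$, whose source is smooth and whose target is singular in general.

\subsection{Categorified Norms}\label{subsec:sheaf-intro}

In this subsection, we work in setting (b) or (c), and write $\langle n \rangle = (n)[2n]$.
The \emph{Harish-Chandra transform} is the functor
\[
\HC_! = \mathrm{act}_!\,\pr_2^* : \D(G) \to \D(\cB^2),
\]
where $\mathrm{act} : \cB \times G \to \cB^2$ sends $(hB, g)$ to $(hB, ghB)$.
For $X$ of pure dimension, with dualizing complex $\omega_X$, let $\varpi_X = \omega_X\langle -\dim X\rangle$.
We define
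\[
\cS_J^\pm = \pr_{1,!}\,\varpi_{\Spr_J^\pm} \in \D(G).
\]
Here $\varpi$ is the constant sheaf in the $-$ case, and also in the $+$ case if $\Lambda \supseteq \QQ$.
For integral coefficients, the use of $\varpi$ is necessary: see Example~\ref{ex:torsion}.

Let $\Delta_w$ be the extension by zero of the constant sheaf on $O(w)$, and let
\[
\Pi_w = (\Delta_{w^{-1}} * \Delta_w)\langle \ell(w)\rangle = \pr_{0,2,!}\,\Lambda_{O(w^{-1}, w)}\langle \ell(w)\rangle.
\]
This complex categorifies $q^{-\ell(w)}T_{w^{-1}}T_w$.
Let $\Des(w) = \{s \in S \mid sw < w\}$.
For $I \subseteq J$, the proper map $\Spr_I^+ \to \Spr_J^+$ induces a map $\cS_I^+ \to \cS_J^+$, and we set
\[
\cT_I = \fib\Big(\cS_I^+ \to \lim_{J \supsetneq I} \cS_J^+\Big).
\]

\begin{thm}\label{thm:sheaf}
Each complex below has a finite filtration with the stated graded pieces, each occurring once.
\begin{enumerate}
\item $\HC_!\,\cS_J^-$, with pieces $\Pi_v\langle \ell_J - \ell_S\rangle$ for $v \in W^{J,-}$.
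\item $\HC_!\,\cS_J^+$, with pieces $\Pi_x\langle -\ell_S\rangle$ for $x \in W^{J,+}$.
\item $\HC_!\,\cT_I$, with pieces $\Pi_x\langle -\ell_S\rangle$ for those $x$ with $\Des(x) = I$.
\end{enumerate}
In particular, $\HC_!\,\varpi_V$ is the full twist $\Delta_{w_\circ} * \Delta_{w_\circ}$.
\end{thm}

Part (1) is implicit in \cite[\S3.4]{TW}, and is included for comparison.
Part (2) lifts the second identity in \eqref{eq:tw}.
Part (3) lifts the central elements denoted $\zeta_I^+$ in \cite[\S1.7]{TW}.

In Section~\ref{sec:sheaves}, we give two more consequences of Theorem~\ref{thm:main}.
Corollary~\ref{cor:braid} identifies the compactly-supported cohomology of the strata of the larger partial braid Steinberg varieties, for which \cite{TW} obtains point counts.
Corollary~\ref{cor:count} proves the symmetric strengthening of \eqref{eq:tw} proposed at the end of \cite[\S3]{TW}, with a corrected constant, and without any hypothesis on the characteristic.

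\subsection{Parabolic Cosets}

We deduce Theorem~\ref{thm:main} from the Borel case of the following result, applied to $L_J$.
We view $V$ as a family over $G/U_P$ through its inclusion into $G$.

\begin{thm}\label{thm:parabolic}
Let $P, P^- \supseteq T$ be opposed parabolic subgroups of $G$.
Let $U_P$ be the unipotent radical of $P$, and $V_{P^-}$ the variety of unipotent elements of $P^-$.
Then
\[
\Phi_P : U_P \times V_{P^-} \to V, \qquad \Phi_P(n, u) = nun^{-1},
\]
is a $G/U_P$-equivalence in each of the settings \textup{(a)--(c)}.
\end{thm}

For $k$ algebraically closed and any $g \in G(k)$, it follows that
\begin{equation}\label{eq:cosets}
\HH_c^*(V \cap gU_P, \QQ_l) \simeq \HH_c^*(U_PV_{P^-} \cap gU_P, \QQ_l),
\end{equation}
and likewise with $gP$ in place of $gU_P$.

\begin{rem}\label{rem:prior}
The case $P = B$ has several antecedents.

Kawanaka's theorem implies that $V \cap gB$ and $UU^- \cap gB$ have the same number of $\FF_q$-points, where $U^-$ is opposed to $U$.
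Lusztig gave another proof in \cite{Lu}.
The map $\Phi_B$ is due to Trinh \cite{Tr}, who conjectured that over $\CC$ it restricts to a homotopy equivalence between these two varieties.
In type $A$, he matched the weight-graded pieces of their equivariant compactly-supported $l$-adic cohomologies, using the Serre duality of \cite{GHMN} rather than $\Phi_B$.
That duality has since been extended to all Weyl groups by Ho--Li \cite{HL}.

The closest result about sheaves is due to Bezrukavnikov--Tolmachov \cite{BT}.
With $\bar{\QQ}_l$ coefficients, they project the constant sheaf on $V$ to the completed category of unipotent character sheaves, and show that the Harish-Chandra transform of the projection is the free-monodromic full twist.
For $\mathrm{GL}_n$, they also construct filtrations by Jucys--Murphy braids, which are the monodromic counterparts of Theorem~\ref{thm:sheaf}(3) for $I = \{s_1, \ldots, s_j\}$.
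Our statements involve no projection, hold integrally and motivically, and come from maps of varieties.
We know of no earlier version of Theorem~\ref{thm:parabolic} for $P$ other than a Borel.

Our proof starts from the contractibility of glued Springer fibers, proved by Arinkin--Gaitsgory \cite{AG} in characteristic zero.
Its numerical shadow is Springer's formula for the indicator function of the unipotent set \cite{Sp}.
We prove the version that we need in Section~\ref{sec:glue}, by the argument familiar from the Solomon--Tits theorem.
The new step, in Section~\ref{sec:parabolic}, is to filter the same diagram a second time, by \emph{open} unions of $P$-orbits.
We do not use Kawanaka's theorem.
\end{rem}

\subsection{Fiber Homotopy}

The strongest natural refinement of \eqref{eq:tw} over $\CC$ would say that $E_{J,v}^+$ and $O(x^{-1}, x)$ are fiber homotopy equivalent over $\cB^2$.
For $G = \SL_3$ and $J = S$, the individual fibers are homotopy equivalent by \cite[\S3]{Tr}.
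Nevertheless:

\begin{thm}\label{thm:sharp}
Let $G = \SL_3$ over $\CC$.
There is a map $\Aff^1 \to \cB^2$ such that the pullbacks of $E_S^+$ and $O(w_\circ, w_\circ)$ have non-isomorphic direct images $\R(-/\Aff^1)$, already with rational coefficients.
Moreover, there is no fiber homotopy equivalence between $E_S^+(\CC)$ and $O(w_\circ, w_\circ)(\CC)$ over $\cB^2(\CC)$.
\end{thm}

Thus the version of Trinh's conjecture for families is false.
We do not settle the original conjecture, which concerns one fiber at a time.

\section{Relative Cohomology}\label{sec:formal}

\subsection{}

This section collects the formal properties of $\R(X/Y)$ that we need.
A variety is a separated $k$-scheme of finite type.
We regard $\D(X)$ as a stable $\infty$-category, so that fibers of maps are functorial.
Each of the settings (a)--(c) has the following properties.
\begin{enumerate}
\item[(D1)] For a closed immersion $i$ with open complement $j$, there are fiber sequences $j_!j^* \to \mathrm{id} \to i_*i^*$ and $i_*i^! \to \mathrm{id} \to j_*j^*$.
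\item[(D2)] The functor $f_*$ commutes with smooth pullback, and with $i^!$ for closed immersions $i$.
If $f$ is proper, then $f_*$ commutes with any pullback.
\item[(D3)] The projection $\Aff^n \times Y \to Y$ is a $Y$-equivalence.
\item[(D4)] If $i$ is a closed immersion of smooth varieties, then $i^!\one$ is $\otimes$-invertible, and its formation commutes with taking the product with any variety.
\item[(D5)] Pullback along a finite universal homeomorphism is an equivalence of categories.
\end{enumerate}
These are classical in (b) and (c).
In (a), see \cite{Ay} and \cite[\S2.4]{CD} for (D1)--(D4), and \cite[Cor.~2.1.5]{EK} for (D5).
By (D1), we may ignore nilpotents in structure sheaves, and invertibility of a map in $\D(Y)$ is Zariski-local on $Y$.
An object is \emph{supported} on a closed subset if it vanishes on the complement.

\subsection{Base Change}

We say that a map of varieties is \emph{point-surjective} if it is surjective on $k'$-points for every perfect field $k' \supseteq k$.

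\begin{lem}\label{lem:conservative}
If $g : Y' \to Y$ is point-surjective, then $g^*$ is conservative.
\end{lem}

\begin{proof}
Suppose that $g^*A = 0$.
We may assume that $Y$ is reduced and nonempty.
A generic point of $Y$ lifts to $Y'$ after a finite, purely inseparable extension of its residue field.
Spreading out, we get a nonempty open $Y_1 \subseteq Y$ and a finite universal homeomorphism onto $Y_1$ that factors through $g$.
So $A|_{Y_1} = 0$ by (D5).
Now use (D1) and noetherian induction.
\end{proof}

\begin{lem}\label{lem:permanence}
Let $\phi : X' \to X$ be a map of varieties.
\begin{enumerate}
\item If $\phi$ is a $Y$-equivalence, then it is a $Y_1$-equivalence for any map $Y \to Y_1$.
\item If $\phi$ is a $Y$-equivalence, then its pullback along a smooth map $Y' \to Y$ is a $Y'$-equivalence.
The converse holds if $Y' \to Y$ is also point-surjective.
\item Let $H$ be a smooth algebraic group, and suppose that $\phi$ is a map of $H$-varieties over a product $C \times Y$ of $H$-varieties.
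Suppose that the orbit map $H \to C$ of some $c \in C(k)$ is smooth and point-surjective.
If the map of fibers $X'_c \to X_c$ is a $Y$-equivalence, then $\phi$ is a $(C \times Y)$-equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), push forward to $Y_1$.
Part (2) follows from (D2) and Lemma~\ref{lem:conservative}.
For (3), pull back along the map $H \times Y \to C \times Y$ that sends $(h, y)$ to $(hc, hy)$.
The result is the product of $H$ with $X'_c \to X_c \to Y$.
Now apply both directions of (2).
\end{proof}

Whenever we use (3), the group $H$ will be $G$ or a parabolic subgroup, and the stabilizer of $c$ will be the intersection of two parabolic subgroups containing $T$.
Such an intersection is smooth, and point-surjectivity follows from the Bruhat decomposition of $G(k')$.

\subsection{Supports}

Given $f : X \to Y$ and a closed subvariety $i : Z \to X$, we set
\[
\R_Z(X/Y) = \fib\big(\R(X/Y) \to \R((X \setminus Z)/Y)\big) = f_*i_*i^!\one.
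\]
We say that a map $X \to M$ is \emph{locally a product} if $X$ is covered by open subsets, each isomorphic over $M$ to an open subset of the product of $M$ with some variety.

\begin{lem}\label{lem:supports}
Let $C$ be a smooth closed subvariety of a smooth variety $M$.
Let $X' \to X$ be a map over $M \times Y$, such that $X \to M$ and $X' \to M$ are locally products.
Let $Z \subseteq X$ and $Z' \subseteq X'$ be the preimages of $C$.
If $Z' \to Z$ is a $(C \times Y)$-equivalence, then $\R_Z(X/Y) \to \R_{Z'}(X'/Y)$ is invertible.
\end{lem}

\begin{proof}
Let $\theta \in \D(C)$ be the $!$-restriction of $\one_M$.
There is a base-change map from the pullback $\theta|_Z$ to the $!$-restriction of $\one_X$ to $Z$.
By (D4), it is invertible, and $\theta$ is $\otimes$-invertible.
The projection formula holds for $\otimes$-invertible objects, so
\[
\R_Z(X/Y) \simeq \pr_{Y,*}\big(\pr_C^*\theta \otimes \R(Z/(C \times Y))\big).
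\]
The same holds for $X'$.
Since base-change maps are compatible with composition, these isomorphisms intertwine the pullbacks along $X' \to X$ and $Z' \to Z$.
\end{proof}

\subsection{Cubes}

A \emph{cube} on a finite set $K$ is a contravariant functor $J \mapsto A_J$ from the subsets of $K$ to a stable $\infty$-category.
Its \emph{total fiber} is
\[
\tf(A) = \fib\Big(A_K \to \lim_{J \subsetneq K} A_J\Big).
\]
This construction commutes with exact functors, and a finite filtration of $A$ by cubes induces a filtration of $\tf(A)$ by their total fibers.

For $s \in K$, the \emph{$s$-edges} of $A$ are the maps $A_{J \cup \{s\}} \to A_J$ with $s \notin J$.
Their fibers form a cube on $K \setminus \{s\}$ with the same total fiber as $A$.
Therefore:
\begin{enumerate}
\item[(C1)] If every $s$-edge is invertible, except possibly $A_K \to A_{K \setminus \{s\}}$, then $\tf(A)$ is the fiber of that edge.
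If all of the $s$-edges are invertible, then $\tf(A) = 0$.
\item[(C2)] If $K' \subseteq K$ and $A_J = 0$ for all $J \not\subseteq K'$, then $\tf(A)$ is a shift of the total fiber of the restriction of $A$ to $K'$.
\end{enumerate}

\section{Glued Springer Resolutions}\label{sec:glue}

\subsection{}

In this section and the next, we write $X_J = \Spr_J^+$.
Thus $X_S = V$, and $X_J \to G/P_J$ is a Zariski-locally trivial bundle with fiber $V_J$.
For $J \subseteq K$, the projection $X_J \to X_K$ is proper.
Our goal here is the following statement, together with a corollary.

\begin{prop}\label{prop:glue}
For any $K \subseteq S$, the total fiber of the cube $J \mapsto \R(X_J/X_K)$ on $K$ is supported on $\Spr_K^- \subseteq X_K$.
\end{prop}

\subsection{Reduction to the Borel}

We use the following theorem of Borel--Tits \cite[\S3]{BoT}:
Over a perfect field $k'$, every unipotent $k'$-point of a connected reductive group lies in the unipotent radical of a parabolic subgroup defined over $k'$.
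Applied to the split group $L_K$, it shows that every element of $V_K(k')$ is conjugate under $P_K(k')$ to an element of $U(k')$.
Hence the map
\[
G \times U \to X_K, \qquad (g, u) \mapsto (gug^{-1}, gP_K),
\]
is point-surjective.
The preimage of $\Spr_K^-$ is $G \times U_K$.
The pullback of $X_J$ is $G \times \Fix_J$, where
\[
\Fix_J = \{(u, yP_J) \in U \times P_K/P_J \mid uyP_J = yP_J\}.
\]
By (D2) and Lemma~\ref{lem:conservative}, it suffices to show that the total fiber of $J \mapsto \R(\Fix_J/U)$ is supported on $U_K$.

\subsection{Proof of Proposition~\ref{prop:glue}}

Choose a linear order $\preceq$ on $W_K$ along which the length is nondecreasing.
For $w \in W_K$, let $\Fix_{J,w} \subseteq \Fix_J$ be the locus where $yP_J \in BwP_J/P_J$.
Let $\Fix_J^{\preceq w}$ and $\Fix_J^{\prec w}$ be the unions of these loci over $w' \preceq w$ and $w' \prec w$, respectively.
They are closed, and preserved by the projections as $J$ grows.
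So our cube has a filtration whose graded pieces are the cubes
\[
A_J^w = \fib\big(\R(\Fix_J^{\preceq w}/U) \to \R(\Fix_J^{\prec w}/U)\big).
\]

Let $K_w = \{s \in K \mid ws > w\}$.
If $J \not\subseteq K_w$, then $wW_J$ contains an element shorter than $w$, so $A_J^w = 0$.
If $J \subseteq K_w$, then $\Fix_J^{\preceq w} \setminus \Fix_J^{\prec w} = \Fix_{J,w}$, so $A_J^w$ is the direct image of the extension by zero of $\one$ from $\Fix_{J,w}$.
In this case, $BwB/B \to BwP_J/P_J$ is a $U$-equivariant isomorphism, so $\Fix_{\emptyset,w} \to \Fix_{J,w}$ is an isomorphism.
By proper base change, $A_J^w \to A_\emptyset^w$ is invertible.

It follows that for $s \in K_w$, every $s$-edge of $A^w$ is invertible.
By (C1), $\tf(A^w) = 0$ unless $K_w = \emptyset$, that is, unless $w = w_{K\circ}$.
Finally, $Bw_{K\circ}B/B \simeq U/U_K$, and $U_K$ is normal in $U$.
So only the elements of $U_K$ have fixed points on this cell, and the cube for $w_{K\circ}$ is supported on $U_K$.
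\qed

\subsection{Acyclicity}

We say that $X$ is \emph{acyclic} if $X \to \pt$ is a $\pt$-equivalence.

\begin{cor}\label{cor:acyclic}
The variety $V_J$ is acyclic for every $J \subseteq S$.
\end{cor}

\begin{proof}
We induct on $|S|$.
If $J \neq S$, then $V_J$ is the product of an affine space with the unipotent variety of $L_J$, so it is acyclic by induction and (D3).
It remains to treat $V$.

For $A \in \D(V)$, let $\Theta(A) \in \D(\pt)$ be the fiber of the map from the direct image of $A$ to its restriction at $1 \in V$.
We want to show that $\Theta(\one_V) = 0$.
If $J \neq S$, then $X_J \to G/P_J$ is a $G/P_J$-equivalence, because it is locally trivial with acyclic fiber.
So its section $\{1\} \times G/P_J$, which is the fiber of $X_J \to V$ over $1$, includes into $X_J$ by a $\pt$-equivalence.
By proper base change, $\Theta(\R(X_J/V)) = 0$.

Therefore, $\Theta(\one_V)$ is the value of $\Theta$ on the total fiber of $J \mapsto \R(X_J/V)$.
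By Proposition~\ref{prop:glue}, this total fiber is supported on $\Spr_S^- = \{1\}$, so $\Theta$ kills it.
\end{proof}

\section{Parabolic Cosets}\label{sec:parabolic}

\subsection{}

In this section, we prove Theorem~\ref{thm:parabolic} by induction on $|S|$.

For a cocharacter $\mu$ of $T$, let $P(\mu) \supseteq T$ be the parabolic subgroup whose roots are those $\alpha$ with $\langle \alpha, \mu\rangle \geq 0$, and let $U(\mu)$ be its unipotent radical.
After conjugating, we may assume that $P = P(\lambda) = P_K$ and $P^- = P(-\lambda)$, where $\lambda$ is dominant.
If $K = S$, then $\Phi_P$ is the identity, so we assume that $K \neq S$.

Let $Y = G/U_P$, with base point $o$.
Each $X_J$ is a family over $Y$ through $V$.
We will compute the total fiber of the cube
\[
A_J = \R(X_J/Y) \qquad (J \subseteq S)
\]
in two ways.
First, by Proposition~\ref{prop:glue} for the set $S$,
\begin{equation}\label{eq:support}
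\text{$\tf(A)$ is supported at $o$.}
\end{equation}
Second, we will filter $A$ using the $P$-orbits on the varieties $G/P_J$.

\subsection{Inflation from a Levi Subgroup}

We use the inductive hypothesis in this form:

\begin{lem}\label{lem:levi}
Let $J \subseteq S$, and suppose that Theorem~\ref{thm:parabolic} holds for $L_J$.
Given a cocharacter $\mu$, let $N = U(\mu) \cap L_J$, and let $V'$ be the variety of unipotent elements of $(P(-\mu) \cap L_J)U_J$.
Then the map
\[
N \times V' \to V_J, \qquad (n, u) \mapsto nun^{-1},
\]
is a $P_J/N$-equivalence.
\end{lem}

\begin{proof}
An element of $P_J$ is unipotent if and only if its image in $L_J$ is unipotent.
So our map is the pullback of $\Phi_{P(\mu) \cap L_J}$ along $P_J \to L_J$.
In turn, $P_J \to L_J$ is the pullback of the smooth map $P_J/N \to L_J/N$, since it is an equivariant map of $N$-torsors.
Now apply Lemma~\ref{lem:permanence}(2).
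\end{proof}

\subsection{The Orbit Filtration}\label{subsec:orbits}

For $\mu = w^{-1}\lambda \in W\lambda$, let
\[
C_{J,\mu} = PwP_J/P_J \subseteq G/P_J,
\]
and let $Z_{J,\mu}$ be its preimage in $X_J$.
We have $C_{J,\mu} = C_{J,\nu}$ if and only if $W_J\mu = W_J\nu$.
Writing $\alpha_s$ for the simple root of $s$, we set
\begin{align*}
S_{\leq}(\mu) &= \{s \in S \mid \langle \alpha_s, \mu\rangle \leq 0\},\\
S_0(\mu) &= \{s \in S \mid \langle \alpha_s, \mu\rangle = 0\},\\
c(\mu) &= |\{\alpha > 0 \mid \langle \alpha, \mu\rangle > 0\}|.
\end{align*}
Then $c(\mu)$ is the codimension of $C_{\emptyset,\mu}$ in $\cB$.

Each $W_J$-orbit in $W\lambda$ contains exactly one $\mu$ with $J \subseteq S_\leq(\mu)$.
This $\mu$ is the unique point of the orbit at which $c$ is minimal.
Indeed, $W_J$ permutes the roots of $U_J$, so their contribution to $c$ is constant along the orbit, while the positive roots of $L_J$ contribute nothing exactly when $J \subseteq S_\leq(\mu)$.

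Choose a linear order $\preceq$ on $W\lambda$ along which $c$ is nondecreasing.
Its first element is $w_\circ\lambda$ and its last is $\lambda$.
These differ because $K \neq S$.
Let $\Omega_J^{\preceq \mu}$ and $\Omega_J^{\prec \mu}$ be the unions of the $C_{J,\nu}$ over $\nu \preceq \mu$ and $\nu \prec \mu$, respectively.
They are open, being the images of the corresponding open subsets of $\cB$.
By the previous paragraph,
\[
\Omega_J^{\preceq \mu} \setminus \Omega_J^{\prec \mu} =
\begin{cases}
C_{J,\mu} &\text{if $J \subseteq S_\leq(\mu)$},\\
\emptyset &\text{otherwise}.
\end{cases}
\]
In particular, if $I \subseteq J \subseteq S_\leq(\mu)$, then the preimage of $C_{J,\mu}$ in $\Omega_I^{\preceq \mu}$ is $C_{I,\mu}$.

Let $X_J^{\preceq \mu}$ and $X_J^{\prec \mu}$ be the preimages of these open sets in $X_J$.
Restricting to them gives a filtration of $A$ whose graded pieces are the cubes
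\[
A_J^\mu = \fib\big(\R(X_J^{\preceq \mu}/Y) \to \R(X_J^{\prec \mu}/Y)\big) =
\begin{cases}
\R_{Z_{J,\mu}}(X_J^{\preceq \mu}/Y) &\text{if $J \subseteq S_\leq(\mu)$},\\
0 &\text{otherwise}.
\end{cases}
\]

\begin{lem}\label{lem:edge}
Suppose that $J \subseteq S_\leq(\mu)$ and $J \neq S$.
Let $I = J \cap S_0(\mu)$.
Then $A_J^\mu \to A_I^\mu$ is invertible.
\end{lem}

\begin{proof}
Both $X_J$ and $X_I$ are Zariski-locally trivial over $G/P_J$.
So by Lemma~\ref{lem:supports} with $M = \Omega_J^{\preceq \mu}$, it suffices to show that $Z_{I,\mu} \to Z_{J,\mu}$ is a $(C_{J,\mu} \times Y)$-equivalence.

Write $\mu = w^{-1}\lambda$ and translate by a lift of $w^{-1}$.
This replaces $P$ with $P(\mu)$, the base $Y$ with $G/U(\mu)$, and the orbits $C_{I,\mu}, C_{J,\mu}$ with the $P(\mu)$-orbits of the base points.
All of our maps are $P(\mu)$-equivariant, where $P(\mu)$ acts on $G/U(\mu)$ by conjugation.
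By Lemma~\ref{lem:permanence}(3), it suffices to show that the map of fibers over the base point of $G/P_J$ is a $G/U(\mu)$-equivalence.

The fiber of $Z_{J,\mu}$ is $V_J$.
Since $\mu$ is antidominant for $L_J$, we have
\[
P_I = (P(-\mu) \cap L_J)U_J.
\]
So the fiber of $C_{I,\mu}$, namely $(P(\mu) \cap P_J)P_I/P_I$, is the big cell in $P_J/P_I$ on which $N = U(\mu) \cap L_J$ acts simply transitively.
Hence the fiber of $Z_{I,\mu}$ is $N \times V_I$, and it maps to $V_J$ by conjugation.
By Lemma~\ref{lem:levi} and induction, this map is a $P_J/N$-equivalence.
As $V_J \to G/U(\mu)$ factors through $P_J/N$, we are done by Lemma~\ref{lem:permanence}(1).
\end{proof}

\subsection{The Graded Pieces}

Let
\[
\mathcal{K} = \fib\big(\Phi_P^* : \R(V/Y) \to \R((U_P \times V_{P^-})/Y)\big).
\]
The theorem asserts that $\mathcal{K} = 0$.

\begin{lem}\label{lem:pieces}
Let $\mu \in W\lambda$.
\begin{enumerate}
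\item If $\mu \neq \lambda, w_\circ\lambda$, then $\tf(A^\mu) = 0$.
\item If $\mu = w_\circ\lambda$, then $\tf(A^\mu) \simeq \mathcal{K}$.
\item If $\mu = \lambda$, then $\tf(A^\mu)$ is supported at $o$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\mu \neq \lambda$.
Then $\mu$ is not dominant, so we can pick $s \in S$ with $\langle \alpha_s, \mu\rangle < 0$.
Consider an $s$-edge $A_{J \cup \{s\}}^\mu \to A_J^\mu$.
If $J \not\subseteq S_\leq(\mu)$, then both ends vanish.
If $J \subseteq S_\leq(\mu)$ and $J \cup \{s\} \neq S$, then by Lemma~\ref{lem:edge}, both ends map isomorphically to $A_{J \cap S_0(\mu)}^\mu$.
So the edge is invertible unless $J \cup \{s\} = S = S_\leq(\mu)$.
This exception requires $\mu = w_\circ\lambda$, so (C1) gives (1).

If $\mu = w_\circ\lambda$, then (C1) and Lemma~\ref{lem:edge} give
\[
\tf(A^\mu) \simeq \fib(A_S^\mu \to A_{S \setminus \{s\}}^\mu) \simeq \fib(A_S^\mu \to A_I^\mu),
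\qquad\text{where $I = S_0(\mu)$}.
\]
Since $\mu$ comes first in our order, $A_S^\mu = \R(V/Y)$ and $A_I^\mu = \R(Z_{I,\mu}/Y)$.
Moreover, $w_\circ P_Iw_\circ^{-1} = P^-$, and $U_P$ acts simply transitively on the open orbit $C_{I,\mu}$.
This identifies $Z_{I,\mu} \to V$ with $\Phi_P$, giving (2).

Finally, let $\mu = \lambda$, so that $S_\leq(\mu) = K$ and $X_J^{\preceq \mu} = X_J$.
By (C2), we may restrict the cube to $K$.
Let $i : V_K \to X_K$ be the inclusion of the fiber over the base point of $G/P_K$, and let $\pi : V_K \to Y$ be the projection.
For $J \subseteq K$, the stratum $Z_{J,\lambda}$ is the preimage of this fiber in $X_J$.
So by (D2),
\[
A_J^\lambda \simeq \pi_*i^!\R(X_J/X_K),
\]
naturally in $J$.
By Proposition~\ref{prop:glue}, the total fiber is the direct image under $\pi$ of an object supported on $i^{-1}(\Spr_K^-) = U_K$.
But $U_K = U_P$ maps to $o$, giving (3).
\end{proof}

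\subsection{Proof of Theorem~\ref{thm:parabolic}}

The object $\tf(A)$ is filtered by the objects $\tf(A^\mu)$.
By Lemma~\ref{lem:pieces}, its restriction to $Y \setminus \{o\}$ agrees with that of $\mathcal{K}$.
So by \eqref{eq:support}, $\mathcal{K}$ is supported at $o$.
Such an object vanishes as soon as its direct image along $Y \to \pt$ vanishes.
For $\mathcal{K}$, this direct image is the fiber of
\[
\R(V/\pt) \to \R((U_P \times V_{P^-})/\pt).
\]
Both varieties are acyclic by Corollary~\ref{cor:acyclic} and (D3).
Therefore $\mathcal{K} = 0$.
\qed

\section{Partial Springer Resolutions}\label{sec:springer}

\subsection{}

We now deduce Theorem~\ref{thm:main}.
Fix $J \subseteq S$ and $v \in W^{J,-}$, and let $x = w_{J\circ}v$.
The condition on $v$ means that $v^{-1}$ sends the positive roots of $L_J$ to positive roots.
Hence
\begin{equation}\label{eq:minimal}
U \cap L_J \subseteq B \cap vBv^{-1} = P_J \cap vBv^{-1}.
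\end{equation}

\subsection{The Larger Base}\label{subsec:larger-base}

For $w \in W$, let $O_J(w) \subseteq \cB \times G/P_J$ be the $G$-orbit of $(wB, P_J)$.
Its preimage in $E_J^\pm$ is $E_{J,w}^\pm$.
By \eqref{eq:minimal}, the projection $O(v^{-1}) \to O_J(v)$ is an isomorphism.
So, as in \cite[\S3.3]{TW}, we can write the points of $E_{J,v}^\pm$ as triples $(hB, u, yB)$ with $hB \xrightarrow{v^{-1}} yB$.
Then $\mult$ factors through the map
\[
\mult' : E_{J,v}^\pm \to O(v^{-1}) \times O(v),
\qquad
\mult'(hB, u, yB) = (hB, yB, uyB, uhB).
\]
On the other side, $\ell(x) = \ell_J + \ell(v)$, so we have a map
\[
\pr_{0,1,3,4} : O(x^{-1}, x) \simeq O(v^{-1}, w_{J\circ}, w_{J\circ}, v) \to O(v^{-1}) \times O(v).
\]

Given $(hB, u, zB) \in E_{\emptyset,x}$, let $yB$ be the unique flag with $hB \xrightarrow{v^{-1}} yB \xrightarrow{w_{J\circ}} zB$.
Then $yP_J = zP_J$ and $uzB = zB$.
So $b$ sends our point to $(hB, u, yB)$, while $a$ sends it to the chain $(hB, yB, zB, uyB, uhB)$.
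Thus \eqref{eq:roof} is a diagram over $O(v^{-1}) \times O(v)$.

\subsection{The Map $a$}

The following lemma is essentially in \cite[\S3.4]{TW}.

\begin{lem}\label{lem:bundle}
The map $E_{J,v}^- \to O(v^{-1}, v)$ that sends $(hB, u, yB)$ to $(hB, yB, uhB)$ is a Zariski-locally trivial bundle of affine spaces of dimension $\ell_S - \ell_J - \ell(v)$.
\end{lem}

\begin{proof}
The map is $G$-equivariant over $O(v^{-1}) = G/(B \cap vBv^{-1})$, and $G \to O(v^{-1})$ has Zariski-local sections because the stabilizer is split solvable.
So we can work over the point $(vB, B)$.
There, the map is $U_J \to BvB/B$, given by $u \mapsto uvB$.
Let $U' \subseteq U$ be the subgroup whose roots are the $\alpha > 0$ with $v^{-1}\alpha < 0$.
It acts simply transitively on $BvB/B$.
None of its roots belong to $L_J$, so multiplication is an isomorphism $U' \times (U_J \cap vUv^{-1}) \to U_J$.
Under it, our map is the projection onto $U'$.
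\end{proof}

Taking $(\emptyset, x)$ in place of $(J, v)$, we see that $a$ is a bundle of affine spaces of dimension $\ell_S - \ell(x)$.
By (D3) and Lemma~\ref{lem:permanence}(1), it is an equivalence over $O(v^{-1}) \times O(v)$.

\subsection{The Map $b$}

By Lemma~\ref{lem:permanence}(3), it suffices to show that the fiber of $b$ over $(vB, B) \in O(v^{-1})$ is an $O(v)$-equivalence.
Let $N = U \cap L_J$.

The fiber of $E_{J,v}^+$ is $V_J$, which maps to $O(v)$ by $u \mapsto (uB, uvB)$.
By \eqref{eq:minimal}, this map factors through $P_J/N$.
The fiber of $E_{\emptyset,x}$ consists of the pairs $(u, zB)$ such that $B \xrightarrow{w_{J\circ}} zB$ and $u \in zUz^{-1}$.
Here $zB = nw_{J\circ}B$ for a unique $n \in N$.
So the fiber of $b$ is the conjugation map
\[
N \times w_{J\circ}Uw_{J\circ}^{-1} \to V_J.
\]
This is the map in Lemma~\ref{lem:levi} for a regular dominant $\mu$.
By Theorem~\ref{thm:parabolic} for $L_J$, it is a $P_J/N$-equivalence, hence an $O(v)$-equivalence.
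This completes the proof of Theorem~\ref{thm:main}.
\qed

\section{Sheaves and Point Counts}\label{sec:sheaves}

\subsection{}

In this section, we work in setting (b) or (c), and write $\mathbb{D}$ for Verdier duality.
We prove Theorem~\ref{thm:sheaf} and the other consequences stated in the introduction.

\subsection{Proof of Theorem~\ref{thm:sheaf}}

Since $\Spr_J^-$ is smooth, base change gives $\HC_!\,\cS_J^- = \mult_!\Lambda_{E_J^-}$.
Filtering by the strata $E_{J,v}^-$ and applying Lemma~\ref{lem:bundle} gives (1).

For every $J$, we have $\dim \Spr_J^+ = 2\ell_S$.
So there are isomorphisms
\[
\HC_!\,\cS_J^+ \simeq \mult_!\varpi_{E_J^+} \simeq \big(\mathbb{D}\R(E_J^+/\cB^2)\big)\langle -3\ell_S\rangle,
\]
natural in $J$.
We filter the cube $J \mapsto \R(E_J^+/\cB^2)$ as in \S\ref{subsec:orbits}.
Order $W$ so that the length is nonincreasing, and let $E_J^{\preceq x}$ be the open union of the strata $E_{J,w}^+$ with $w \preceq x$.
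The stratum $E_{J,x}^+$ first appears at step $x$ exactly when $x \in W^{J,+}$, that is, when $J \subseteq \Des(x)$.
So the graded pieces are the cubes
\[
A_J^x =
\begin{cases}
\R_{E_{J,x}^+}(E_J^{\preceq x}/\cB^2) &\text{if $J \subseteq \Des(x)$},\\
0 &\text{otherwise}.
\end{cases}
\]
Suppose that $J \subseteq \Des(x)$.
The preimage of $E_{J,x}^+$ in $E_\emptyset^{\preceq x}$ is $E_{\emptyset,x}$.
By Theorem~\ref{thm:main} and Lemma~\ref{lem:permanence}(1), the map $b$ between these strata is an $(O_J(x) \times \cB^2)$-equivalence.
So $A_J^x \to A_\emptyset^x$ is invertible by Lemma~\ref{lem:supports}, where $M$ is the image of $E_J^{\preceq x}$ in $\cB \times G/P_J$.
Since $E_\emptyset$ is smooth of dimension $3\ell_S$, Lemma~\ref{lem:bundle} gives
\[
(\mathbb{D}A_\emptyset^x)\langle -3\ell_S\rangle \simeq \mult_!\Lambda_{E_{\emptyset,x}} \simeq \Pi_x\langle -\ell_S\rangle.
\]

We have shown that the diagram $J \mapsto \HC_!\,\cS_J^+$ has a filtration indexed by $x \in W$, whose $x$th piece is constant with value $\Pi_x\langle -\ell_S\rangle$ on the subsets of $\Des(x)$, and zero elsewhere.
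Evaluating at $J$ gives (2).

For (3), restrict to the supersets of $I$, viewed as a cube on $S \setminus I$ by taking complements.
Its total fiber is $\HC_!\,\cT_I$.
If $I \not\subseteq \Des(x)$, then the $x$th piece is zero.
If $I \subsetneq \Des(x)$, then its $s$-edges are invertible for $s \in \Des(x) \setminus I$, so its total fiber is zero.
If $I = \Des(x)$, then its only nonzero term is the initial one, $\Pi_x\langle -\ell_S\rangle$.
\qed

\begin{rem}
For $\Lambda = \QQ_l$, the complex $\cS_J^+$ is the $W_J$-invariant summand of the Springer sheaf, following Borho--MacPherson \cite{BM}.
So the class of $\cT_I$ corresponds to the character $\sum_{J \supseteq I} (-1)^{|J \setminus I|}\,\mathrm{Ind}_{W_J}^W 1$ of Solomon's descent representation \cite{So}.
In type $A$, these are the ribbon characters.
The hooks treated in \cite{BT} are a special case.
\end{rem}

\begin{ex}\label{ex:torsion}
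Take $G = \SL_2$ over $\CC$ and $\Lambda = \ZZ$.
The restriction of $\Delta_{w_\circ} * \Delta_{w_\circ}$ to $\{B\} \times \cB$ has the compactly-supported cohomology of $\Aff^2$.
The restriction of $\HC_!\,\ZZ_V$ has that of $V = \CC^2/\{\pm 1\}$, and $\HH_c^3(V, \ZZ) = \ZZ/2$.
So in Theorem~\ref{thm:sheaf}(2), we cannot replace $\varpi$ with the constant sheaf.
\end{ex}

\subsection{Rational Coefficients}

The next fact is well known \cite{BM}.
We include a proof to make clear that it holds in every characteristic.

\begin{lem}\label{lem:rational}
If $\Lambda \supseteq \QQ$, then the fundamental class $\Lambda_V \to \varpi_V$ is invertible.
\end{lem}

\begin{proof}
The Grothendieck map $G \times^B B \to G$ is a proper, surjective, generically finite map of smooth varieties.
So the trace map exhibits $\Lambda_G$ as a summand of its direct image.
Restricting to $V$, we find that $\Lambda_V$ is a summand of $\R(\Spr_\emptyset/V)$, which is a sum of shifted simple perverse sheaves by the decomposition theorem \cite{BBD}.
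Since $V$ is irreducible, $\Lambda_V$ is indecomposable, hence a shift of the intersection complex of $V$.
By duality, so is $\varpi_V$.
The fundamental class is then a nonzero map between simple objects.
\end{proof}

The lemma extends to any variety that is Zariski-locally the product of a smooth variety with the unipotent variety of a reductive group.
Let $X' \to X$ be a $Y$-equivalence between two such varieties of the same pure dimension, with structure maps $f'$ and $f$.
Dualizing, we get an isomorphism
\begin{equation}\label{eq:shriek}
f'_!\Lambda \xrightarrow{\sim} f_!\Lambda \qquad (\Lambda \supseteq \QQ).
\end{equation}
This isomorphism persists under arbitrary base change.
It is canonical, so it respects any group action or Frobenius map on $X' \to X \to Y$.

In particular, \eqref{eq:shriek} applies to $\Phi_P$.
We have $nun^{-1}U_P = nuU_P$ for $n \in U_P$, and multiplication embeds $U_P \times V_{P^-}$ into $G$.
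So restricting to the point $gU_P$, or to the subvariety $gP/U_P$, gives \eqref{eq:cosets} and its variant.

It also applies to $b$, whose source and target have dimension $2\ell_S + \ell(x)$.
Together with Lemma~\ref{lem:bundle}, it gives an isomorphism on $O(v^{-1}) \times O(v)$:
\begin{equation}\label{eq:symmetric}
\mult'_!\Lambda_{E_{J,v}^+} \simeq \pr_{0,1,3,4,!}\,\Lambda_{O(v^{-1}, w_{J\circ}, w_{J\circ}, v)}\langle -d\rangle,
\qquad\text{where $d = \ell_S - \ell(x)$}.
\end{equation}

\subsection{Braid Varieties}

For a word $\vec{s}$ in $S$, the partial braid Steinberg variety $Z_J^+(\vec{s})$ of \cite[\S5]{TW} is $O(\vec{s}) \times_{\cB^2} E_J^+$.
In the notation used there, its strata and the braid varieties to which they are compared are
\[
Z_{J,v}^+(\vec{s}) = O(\vec{s}) \times_{\cB^2} E_{J,v}^+
\quad\text{and}\quad
X^{(xw_\circ)}(\vec{s}) = O(\vec{s}) \times_{\cB^2} O(x^{-1}, x).
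\]

\begin{cor}\label{cor:braid}
For $k$ algebraically closed, any word $\vec{s}$, and any $v \in W^{J,-}$, we have
\[
\HH_c^i(Z_{J,v}^+(\vec{s}), \QQ_l) \simeq \HH_c^{i - 2d}(X^{(xw_\circ)}(\vec{s}), \QQ_l)(-d).
\]
The same holds $G$-equivariantly.
Over $\bar{\FF}_q$, these isomorphisms commute with Frobenius.
\end{cor}

\begin{proof}
Apply the $!$-pushforward to $\cB^2$ to \eqref{eq:symmetric}, pull back to $O(\vec{s})$, and take compactly-supported cohomology.
\end{proof}

\subsection{Point Counts}

Let $k = \bar{\FF}_q$, of any characteristic.
Let $F$ be the Frobenius map of an $\FF_q$-structure on $G$, not necessarily split, that preserves $B$, $T$, and $J$.
We continue to write $\ell$ for the length function of the absolute Weyl group $W$.

\begin{cor}\label{cor:count}
For any $F$-fixed $v \in W^{J,-}$, we have
\[
\mult'_!\mathsf{1}_{E_{J,v}^+} = q^{\ell_S - \ell_J - \ell(v)}\, \pr_{0,1,3,4,!}\,\mathsf{1}_{O(v^{-1}, w_{J\circ}, w_{J\circ}, v)}
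\]
as functions on the $F$-fixed points of $O(v^{-1}) \times O(v)$.
\end{cor}

\begin{proof}
Take traces of Frobenius on the stalks in \eqref{eq:symmetric}.
\end{proof}

This is the identity proposed in the remark that closes \cite[\S3]{TW}, except that the constant $q^{\ell_S - \ell_J}$ written there must be divided by $q^{\ell(v)}$.
Pushing forward to $\cB^2$ and summing over $v$, we recover the second identity in \eqref{eq:tw} and its non-split form, now including the bad characteristics.

\section{A Counterexample in Type $A_2$}\label{sec:sharp}

\subsection{}

In this section, we prove Theorem~\ref{thm:sharp}.
We take $G = \SL_3$ over $\CC$, with $B$ upper-triangular, and use cohomology with coefficients in $\QQ$.
Let
\[
y(t) = \begin{pmatrix} 1 & & \\ t^2 & 1 & \\ t^3 & t^2 & 1 \end{pmatrix},
\]
and map $\Aff^1 \to \cB^2$ by $t \mapsto (B, y(t)^{-1}B)$.

For a family $\cY \to \Aff^1$ with fiber $\cY_0$ over $0$, consider the group $\HH^3(\cY, \cY \setminus \cY_0)$.
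It is an invariant of the fiber homotopy type of $\cY$.
It is also determined by $\R(\cY/\Aff^1)$, through the costalk at $0$.

The variety $O(w_\circ, w_\circ)$ is open in $\cB^3$, hence smooth over $\cB^2$, and its fiber over $(B, B)$ is $\Aff^3$.
So for its pullback to $\Aff^1$, our group is $\HH^1(\Aff^3) = 0$ by the Thom isomorphism.
The pullback of $E_S^+$ is
\[
\cY = \{(t, g) \in \Aff^1 \times B \mid \text{$y(t)^{-1}g$ is unipotent}\}.
\]
Thus the theorem reduces to:

\begin{prop}\label{prop:nonzero}
We have $\HH^3(\cY, \cY \setminus \cY_0) \neq 0$.
\end{prop}

\subsection{A Finite Modification}

For $t \neq 0$, we can write
\begin{equation}\label{eq:g}
g = \begin{pmatrix} 1 + t\eta_1 & x_1 & x_3 \\ & 1 + t\eta_2 & x_2 \\ & & 1 + t\eta_3 \end{pmatrix}.
\end{equation}
Expanding the determinant gives
\[
\det((1 + z)y(t) - g) = \prod_{i = 1}^3 (z - t\eta_i) + (1 + z)(t^2f_1z + t^3f_2),
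\]
where
\begin{align*}
f_1 &= x_1 + x_2 + t(1 - t)x_3,\\
f_2 &= x_1x_2 - x_1\eta_3 - x_2\eta_1 - tx_3(1 + \eta_2).
\end{align*}
The matrix $y(t)^{-1}g$ is unipotent exactly when this determinant equals $z^3$.
Writing $e_i$ for the elementary symmetric polynomials in $\eta_1, \eta_2, \eta_3$, this means that
\begin{equation}\label{eq:model}
e_1 = tf_1, \qquad e_2 = -f_1 - tf_2, \qquad e_3 = f_2.
\end{equation}

Let $\cY' \subseteq \Aff^7$ be the scheme defined by \eqref{eq:model}, now allowing $t = 0$.
Then \eqref{eq:g} defines a map $\cY' \to \cY$, which is an isomorphism over $t \neq 0$.
In each equation, the right side has lower degree in the $\eta_i$ than the left, and $e_1, e_2, e_3$ have no common zero other than the origin.
So $\cY'$ is finite over the affine space with coordinates $t, x_1, x_2, x_3$.
It follows that $\cY' \to \cY$ is finite, and that $\cY'$ is a complete intersection of dimension $4$, flat over $\Aff^1$.

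\subsection{The Special Fiber}

At $t = 0$, the coordinate $x_3$ drops out of \eqref{eq:model}.
So $\cY'_0 = \Sigma \times \Aff^1$ for an affine surface $\Sigma$.

\begin{lem}\label{lem:surface}
The scheme $\Sigma$ has isolated singularities, and $\HH^2(\Sigma) \neq 0$.
\end{lem}

\begin{proof}
Put $h = \eta_2 = -\eta_1 - \eta_3$ and $m = \eta_1\eta_3$.
In the coordinates $\xi_1 = x_1 - \eta_1$ and $\xi_2 = x_2 - \eta_3$, the last two equations of \eqref{eq:model} become
\[
\xi_1 + \xi_2 = h^2 + h - m, \qquad \xi_1\xi_2 = m(1 + h).
\]
So $\Sigma$ is the double cover of the $(\eta_1, \eta_3)$-plane given by $(\xi_1 - \xi_2)^2 = \delta$, where
\[
\delta = (h^2 + h - m)^2 - 4m(1 + h) = \big(m - (1 + h)(2 + h)\big)^2 - 4(1 + h)^3.
\]
Let $\Gamma$ be the branch curve $\delta = 0$.
At each point of $\Gamma$, there is a unique $\sigma \in \CC$ such that $1 + h = \sigma^2$ and $m - (1 + h)(2 + h) = 2\sigma^3$.
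These conditions say that
\[
\eta_1 + \eta_3 = (1 + \sigma)(1 - \sigma), \qquad \eta_1\eta_3 = (1 + \sigma)^2\sigma^2.
\]
Consider the conic $\Gamma' = \{(\alpha, \beta, \sigma) \mid \alpha + \beta + \sigma = 1,\ \alpha\beta = \sigma^2\}$, and the map $\Gamma' \to \Gamma$ given by $(\eta_1, \eta_3) = (1 + \sigma)(\alpha, \beta)$.
It is bijective where $\sigma \neq -1$, and each curve has exactly one point with $\sigma = -1$.
So it is bijective.

The conic $\Gamma'$ is nondegenerate, with two points at infinity, so $\Gamma' \simeq \CC^\times$.
Therefore $\Gamma$ is irreducible, with Euler characteristic $0$.
It follows that $\Sigma$ is connected, with Euler characteristic $2 - 0 = 2$.
An affine surface has no cohomology above degree $2$, so $\HH^2(\Sigma) \neq 0$.

Finally, the restriction of $\delta$ to the line $h = 0$ is $\eta_1^2(\eta_1^2 + 4)$, which has a simple root.
As $\Gamma$ is irreducible, $\delta$ must be squarefree.
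So the singularities of $\Sigma$ are isolated.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nonzero}}

Let $i$ and $j$ denote the inclusions of the special fiber and its complement, in either $\cY$ or $\cY'$.
Since $\cY_0 = U$ is contractible, and $\cY' \to \cY$ is proper and an isomorphism over $t \neq 0$, we have
\[
\HH^3(\cY, \cY \setminus \cY_0) \simeq \HH^2(\cY_0, i^*j_*\QQ) \simeq \HH^2(\cY'_0, i^*j_*\QQ).
\]

Let $\psi$ be the nearby cycles of $\QQ_{\cY'}$ along $t$, and let $\varphi$ be the cone of the specialization map $\QQ_{\cY'_0} \to \psi$.
The shifted constant sheaf on a local complete intersection is perverse, and shifted vanishing cycles preserve perversity \cite[\S\S5.1--5.2]{Di}.
Since $\dim \cY' = 4$, we find that $\varphi[3]$ is perverse.
It is supported on the singular locus of $\cY'_0$, which has dimension at most $1$ by Lemma~\ref{lem:surface}.
So $\varphi$ is concentrated in degrees $\geq 2$, and the map
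\[
\HH^2(\Sigma) = \HH^2(\cY'_0) \to \HH^2(\cY'_0, \psi)
\]
is injective.
This map factors through $\HH^2(\cY'_0, i^*j_*\QQ)$, which is therefore nonzero by Lemma~\ref{lem:surface}.
\qed

\end{document}
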